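\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathsf{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\rr}{{\rm r}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\renewcommand{\theassumption}{\Roman{assumption}}

\begin{document}

\title{Sharp conditions for full cooperation in noncoherent fading relay channels at high SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a relay channel cannot exceed that of the two-antenna channel in which the source and the relay cooperate fully. For stationary Rayleigh fading that is unknown to all terminals, the bounds of Koch and Kramer leave open when this cooperative bound is reached at high signal-to-noise ratio (SNR). We answer this question for both the fading number and the capacity pre-log.

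Suppose that the relay--destination link is more predictable than the direct link, as otherwise the relay is not needed. For regular fading, the cooperative fading number is achieved if and only if the mean square prediction error of the source--relay link is at most $1/e$ times that of the relay--destination link. When the first of these errors does not exceed the second, the loss is at most $(\log_2 e)/e\approx0.531$ bit. This improves the known bound of one bit and is best possible. For nonregular fading, the cooperative pre-log is never achieved. If the direct link has zero pre-log, we determine the pre-log of the relay channel and show that half-duplex operation attains it.
\end{abstract}

\section{Introduction}
At high SNR, the rate of a fading link that is unknown to its terminals (a \textit{noncoherent} link) is governed by how well the fading can be predicted from its past. A relay can then be valuable because its links vary more slowly than the direct link, even if they are no stronger.

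In this paper we study the three-node full-duplex relay channel with independent stationary Rayleigh fading on its three links. The natural benchmark is the \textit{cooperative bound}, namely the capacity when the relay is given the message for free. We ask for which fading laws the relay channel reaches this bound.

The point-to-point channel has two high-SNR regimes. If the fading is \textit{regular}, meaning that its prediction error is positive, the capacity is $\log\log{\rm SNR}+\chi+o(1)$, and the constant $\chi$ is called the fading number \cite{LM03}. If the fading is nonregular, the capacity can grow like $\Pi\log{\rm SNR}$, and $\Pi$ is called the pre-log \cite{Lap05}. With two cooperating antennas and independent fading, both quantities equal those of the better antenna \cite{LM03,KL05}.

Koch and Kramer \cite{KK13} analyzed the relay channel with regular fading. They showed that the relay is useless when the direct link is at least as predictable as the relay--destination link. In the opposite case they gave a decode-and-forward bound, which is within one bit of the cooperative fading number whenever the source--relay link is the more predictable of the two relay links. Their bound stays strictly below the cooperative value as long as the source--relay link is regular, and it was not known whether the remaining gap is real. Bounds on the pre-log, with conditions under which they meet, were given in \cite{KK05}.

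We show that the gap is zero beyond an explicit threshold and positive before it. For the lower bound, the source keeps its power below that of the relay symbol by symbol. For the upper bounds, we evaluate the two cuts of the network jointly. The main step is to show that a source symbol hidden under a much stronger relay symbol is almost useless to the destination, even if the destination is given all the observations of the relay. We do not determine the fading number or the pre-log for every choice of the three spectra. Section \ref{sub:gap} states what remains.

Sections \ref{sec:notation} and \ref{sec:model} fix the notation and the model. Section \ref{sec:main} states the results, and Section \ref{sec:disc} discusses them. The proofs are grouped by method: Theorem $i$ rests on an information-theoretic Lemma $i$.a in Section \ref{sec:cap} and on a Lemma $i$.b about prediction in Section \ref{sec:pred}. Section \ref{sec:concl} concludes.

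\section{Notation}\label{sec:notation}
Logarithms are natural, $\gamma$ is Euler's constant, $x^+=\max\{x,0\}$ and $X^n=(X_1,\ldots,X_n)$. Expectation is $\E$, differential entropy is $h(\cdot)$, and $\dagger$ is the conjugate transpose. The circularly symmetric Gaussian law of variance $\sigma^2$ is $\CN(0,\sigma^2)$. The symbols $\Gamma,\Gamma_1,\Gamma_2$ denote exponential random variables of mean one, so that $\E\log\Gamma=-\gamma$.

A \textit{prediction filter} is a finite sequence $a=(a_0,\ldots,a_m)$ with $a_0=1$. Its \textit{error} on a process $G$ is $\sup_k\E|\sum_j a_jG_{k-j}|^2$.

The SNR is $\rho>e$, and $K=\log\rho$. The terms $o(\cdot)$ and $O(\cdot)$ refer to $\rho\to\infty$ unless stated otherwise. They are uniform over all codes and block lengths.

\section{System model}\label{sec:model}
\subsection{Channel model}
We use the model of \cite{KK13}. At time $k$ the source sends $X_k$ and the relay sends $X_{\rr,k}$. The relay and the destination observe
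\begin{align}
Y_{\rr,k}&=H_{1,k}X_k+Z_{\rr,k},\\
Y_k&=H_{2,k}X_k+H_{3,k}X_{\rr,k}+Z_k .
\end{align}
Thus link 1 joins the source to the relay, link 2 is the direct link, and link 3 joins the relay to the destination.

\begin{assumption}\label{as:fading}
Each process $H_\ell$ is stationary, circularly symmetric Gaussian and of unit variance. Its spectral distribution on $[-1/2,1/2]$ has no atoms, and its absolutely continuous part has density $f_\ell$.
\end{assumption}
\begin{assumption}
The noises are iid $\CN(0,1)$. The uniform message $M$, the two noises and the three fading processes are mutually independent.
\end{assumption}
\begin{assumption}
The terminals know the fading laws but not the realizations. The codeword $X^n$ is a function of $M$, and $X_{\rr,k}$ is a function of $Y_\rr^{k-1}$.
\end{assumption}

By Assumption \ref{as:fading}, each fading process is weakly mixing. The three processes are therefore jointly ergodic, also together with any independent iid sequence. By the other two assumptions, $(M,X^n,Y_\rr^n,X_\rr^n)$ is independent of $(H_2,H_3,Z)$.

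The Szeg\H{o}--Kolmogorov formula \cite{Doob} states that the infimum of the errors of all prediction filters on $H_\ell$ is
\begin{equation}\label{e:szego}
\epsilon_\ell^2=\exp\int_{-1/2}^{1/2}\log f_\ell(\lambda)\,d\lambda\le1 .
\end{equation}
This is also the variance of $H_{\ell,k}$ given its infinite past. Link $\ell$ is regular if $\epsilon_\ell>0$. The fading number of a regular link and the pre-log of any link are \cite{LM03,Lap05}
\begin{equation}
\chi_\ell=-1-\gamma-\log\epsilon_\ell^2,\qquad
\Pi_\ell={\rm Leb}\{\lambda:f_\ell(\lambda)=0\}.
\end{equation}

\subsection{Power constraints}
The \textit{peak} constraint is $|X_k|^2\le\rho$ and $|X_{\rr,k}|^2\le\rho$ for all $k$. The \textit{average} constraint is
\begin{equation}\label{e:avg}
\frac1n\sum_{k=1}^n\E|X_k|^2\le\rho,\qquad
\frac1n\sum_{k=1}^n\E|X_{\rr,k}|^2\le\rho .
\end{equation}
We prove the lower bounds under the first constraint and the upper bounds under the second. All results therefore hold for both.

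Let $C(\rho)$ be the capacity. We write $\underline\chi$ and $\overline\chi$ for the lower and upper limits of $C(\rho)-\log\log\rho$. We write $\underline\Pi$ and $\overline\Pi$ for those of $C(\rho)/\log\rho$. By monotonicity, these limits do not change if the two transmitters have different powers with a fixed ratio.

\section{Main results}\label{sec:main}
The cooperative bounds are
\begin{equation}\label{e:coop}
\overline\chi\le\chi_{\rm co}=\max\{\chi_2,\chi_3\},\qquad
\overline\Pi\le\Pi_{\rm co}=\max\{\Pi_2,\Pi_3\},
\end{equation}
where the first concerns regular links. Both are rederived in Section \ref{sec:cap}. Our results use two further quantities.

\begin{definition}
For regular links, let
\begin{equation}\label{e:chistar}
\chi^*=\begin{cases}
\chi_3, & \epsilon_1^2\le\epsilon_3^2/e,\\[2pt]
\chi_1-\dfrac{\epsilon_3^2}{e\,\epsilon_1^2}, & \epsilon_1^2>\epsilon_3^2/e .
\end{cases}
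\end{equation}
When $\Pi_3>\Pi_2$, let
\begin{equation}
\Phi(x)=\frac{x\,\Pi_3}{x+\Pi_3-\Pi_2},\qquad 0\le x\le1 .
\end{equation}
\end{definition}

The function $\Phi$ is increasing, $\Phi(\Pi_2)=\Pi_2$, and $\Phi(1)<\Pi_3$.

\begin{theorem}\label{T:low}
If the three links are regular, then $\underline\chi\ge\max\{\chi_2,\chi^*\}$. For arbitrary links $\underline\Pi\ge\Pi_2$, and if $\Pi_3>\Pi_2$ then $\underline\Pi\ge\Phi(\max\{\Pi_1,\Pi_2\})$.
\end{theorem}
{\it Proof of Theorem \ref{T:low}:} see Lemmas \ref{L:1a} and \ref{L:1b}, which are combined in Section \ref{sub:low}.

\begin{theorem}\label{T:up}
Let the three links be regular with $\epsilon_3<\epsilon_2$, and put
\begin{equation}\label{e:omega}
\omega(s)=\frac1{\epsilon_2}\left(\frac{\epsilon_3}{\epsilon_2}\right)^{1/s}.
\end{equation}
For every $s>0$ with $\omega(s)<1$,
\begin{equation}\label{e:up}
\overline\chi\le\frac{s\chi_1+\chi_3-\log(1+s)+2s\,\omega(s)}{1+s}.
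\end{equation}
\end{theorem}
{\it Proof of Theorem \ref{T:up}:} see Lemmas \ref{L:2a} and \ref{L:2b}, which are combined in Section \ref{sub:up}.

\begin{theorem}\label{T:pre}
If $\Pi_3>\Pi_2$, then $\overline\Pi\le\Phi(\min\{1,\Pi_1+\Pi_2\})$.
\end{theorem}
{\it Proof of Theorem \ref{T:pre}:} see Lemmas \ref{L:3a} and \ref{L:3b}, which are combined in Section \ref{sub:pre}.

Together the three theorems answer the question of the introduction.

\begin{corollary}\label{C:iff}
If the three links are regular and
\begin{equation}\label{e:iff}
\epsilon_2^2\le\epsilon_3^2\qquad\text{or}\qquad\epsilon_1^2\le\epsilon_3^2/e,
\end{equation}
then $C(\rho)=\log\log\rho+\chi_{\rm co}+o(1)$. If they are regular and (\ref{e:iff}) fails, then $\overline\chi<\chi_{\rm co}$. For arbitrary links, $\underline\Pi=\overline\Pi=\Pi_{\rm co}$ if $\Pi_2\ge\Pi_3$, and $\overline\Pi<\Pi_{\rm co}$ otherwise.
\end{corollary}
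\begin{IEEEproof}
The equalities follow from Theorem \ref{T:low} and (\ref{e:coop}). If (\ref{e:iff}) fails, then $\chi_1<\chi_3+1$, and $\omega(s)\to0$ as $s\downarrow0$. The right side of (\ref{e:up}) is then $\chi_3+s(\chi_1-\chi_3-1)+o(s)$, which is below $\chi_3$ for small $s$. The last claim follows from Theorem \ref{T:pre} and $\Phi(1)<\Pi_3$.
\end{IEEEproof}

Suppose that (\ref{e:iff}) fails, and let $s^*=e\epsilon_1^2/\epsilon_3^2-1>0$. Then $\log(1+s^*)=1+\chi_3-\chi_1$. If $\omega(s^*)<1$, Theorems \ref{T:low} and \ref{T:up} give
\begin{equation}\label{e:sandwich}
\chi^*\le\underline\chi\le\overline\chi\le\chi^*+\frac{2s^*}{1+s^*}\,\omega(s^*).
\end{equation}

\begin{corollary}\label{C:gap}
If the three links are regular and $\epsilon_1\le\epsilon_3$, then $\chi_{\rm co}-\underline\chi\le1/e$. No smaller constant is valid, even with $\overline\chi$ in place of $\underline\chi$.
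\end{corollary}
\begin{IEEEproof}
By Corollary \ref{C:iff}, we may assume that $\epsilon_3<\epsilon_2$ and $x=\epsilon_3^2/\epsilon_1^2\in[1,e)$. Then $\chi_3-\chi^*=x/e-\log x\le1/e$. For sharpness, take iid fading on link 2 and let $\epsilon_1=\epsilon_3\downarrow0$. Here $s^*=e-1$, $\chi_3-\chi^*=1/e$ and $\omega(s^*)\to0$, so (\ref{e:sandwich}) proves the claim.
\end{IEEEproof}

\begin{corollary}\label{C:exact}
Let $\Pi_3>\Pi_2$. If $\Pi_2=0$, then
\begin{equation}\label{e:half}
\underline\Pi=\overline\Pi=\frac{\Pi_1\Pi_3}{\Pi_1+\Pi_3}.
\end{equation}
If $\Pi_1=1$, then $\underline\Pi=\overline\Pi=\Pi_3/(1+\Pi_3-\Pi_2)$. If $\Pi_1=0$, then $\underline\Pi=\overline\Pi=\Pi_2$.
\end{corollary}
\begin{IEEEproof}
In each case $\max\{\Pi_1,\Pi_2\}=\min\{1,\Pi_1+\Pi_2\}$.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}
\subsection{Origin of the threshold}
This subsection is informal and is not used in the proofs. Call $u$ the \textit{level} of a symbol of power $\rho^u$. On a regular link, a level with differential entropy $h(u)$ yields the rate $\log\log\rho+\chi_\ell+h(u)$. The destination effectively hears only the transmitter whose level is higher.

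To reach $\chi_3$, the relay level $v$ must be uniform on $(0,1)$, and the source level must stay below it. In decode-and-forward the source knows each relay symbol in advance, so it can use the entire interval $(0,v)$. The rate into the relay is then reduced by $-\E\log v=1$ nat. This gives the condition $\chi_1-1\ge\chi_3$, which is the second alternative in (\ref{e:iff}). When the condition fails, the relay makes room for the source by favoring high levels. The density $(1+s^*)v^{s^*}$ balances the two hops and gives (\ref{e:chistar}).

On a nonregular link the rate is proportional to the level itself. Room left for the source then costs a fixed fraction of $\log\rho$, which is why the cooperative pre-log is out of reach. Formula (\ref{e:half}) shows the size of this effect. Without a direct link, the two-hop pre-log is $\min\{\Pi_1,\Pi_3\}$. A regular direct link reduces it to the half-duplex value.

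\subsection{Gap between the bounds}\label{sub:gap}
When (\ref{e:iff}) fails, we do not have an exact expression for the fading number. The gap in (\ref{e:sandwich}) vanishes in two limits. If $\epsilon_2$ and $\epsilon_3$ are fixed and $s^*\downarrow0$, the gap is exponentially small in $1/s^*$. The loss relative to full cooperation is then
\begin{equation}
\log(1+s^*)-\frac{s^*}{1+s^*}
\end{equation}
to all orders in $s^*$. The gap also vanishes when both relay links become slow, with $\epsilon_1/\epsilon_3$ and the direct link fixed.

Outside the cases of Corollaries \ref{C:iff} and \ref{C:exact}, the pre-log is only bounded. For $\Pi_3>\Pi_2$ we have
\begin{equation}
0\le\overline\Pi-\Pi_2\le\Phi(1)-\Pi_2\le(1-\Pi_2)(\Pi_3-\Pi_2).
\end{equation}
For bandlimited fading, $1-\Pi_2$ is the normalized Doppler bandwidth of the direct link. The gain from a relay is thus at most quadratic in this bandwidth, while the gain from full cooperation can be linear.

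\subsection{Numerical example}
Let $\epsilon_2^2=10^{-2}$ and $\epsilon_3^2=10^{-4}$. For $\epsilon_1^2=\epsilon_3^2/3$, the bounds of \cite{KK13} place the loss relative to $\chi_{\rm co}$ between $0$ and $0.288$ nat. By Corollary \ref{C:iff} it is zero. For $\epsilon_1^2=\epsilon_3^2/2$, they place it between $0$ and $0.406$ nat. By (\ref{e:sandwich}) it lies between $0.033$ and $0.043$ nat.

For bandlimited fading with $\Pi_1=\Pi_3=0.999$ and $\Pi_2=0.99$, the cooperative bound is $0.999$. Theorems \ref{T:low} and \ref{T:pre} place the pre-log between $0.99008$ and $0.99009$.

\subsection{Comparison to known results}
\subsubsection{Closest results}
The decode-and-forward bound of \cite{KK13} is $-1-\gamma-\log(\epsilon_1^2+\epsilon_3^2)$. It corresponds to one fixed division of the range of levels between the source and the relay. The value $\chi^*$ is strictly larger for all regular links. This is clear in the first case of (\ref{e:chistar}), and in the second it follows from $x/e<\log(1+x)$ for $0<x\le e$. The upper bound of \cite{KK13} maximizes the two cuts separately, so it does not capture their competition for the same range of levels.

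The pre-log lower bound in Theorem \ref{T:low} is ordinary time-division relaying, and we claim no novelty for it (see also \cite{KK05}). The new part is the converse in Theorem \ref{T:pre}.

\subsubsection{Other relay models}
Noncoherent relaying with block fading is studied in \cite{GY14,SD20}. For memoryless relay channels, \cite{EGN} gives bounds that are tighter than the cut-set bound. Such tools may be needed to close the gaps of Section \ref{sub:gap}, but we do not use them.

\subsubsection{Techniques}
Block Markov coding and the two cuts are due to Cover and El Gamal \cite{CEG}. Conditioning on past inputs in the lower bounds, and choosing output densities in the upper bounds, follow \cite{LM03,Lap05}; see also \cite{LC07} for decoding with past symbols as pilots. Ordering transmitters by their power levels appears in \cite{LapNet}.

\section{Channel capacity and bounds}\label{sec:cap}
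\renewcommand{\theLemma}{\arabic{Lemma}.a}

\subsection{Lower bounds}\label{sub:low}
Consider one link on which $Y_k=X_kG_k$, and let the receiver know a sequence $S_k$. We assume the following.
\begin{itemize}
\item The pairs $(S_k,X_k)$ are iid, and $(S,X,G)$ is stationary and ergodic.
\item Given $S_k$, the phase of $X_k$ is uniform and independent of $L_k=\log|X_k|^2$. The variable $L_k$ has a conditional density $p(\cdot|S_k)$, and $\log p(L_k|S_k)$ is integrable.
\item The law of $G_k$ has a finite second moment and is a mixture of laws $\CN(0,t)$ with $t\ge1$.
\end{itemize}
Let $a$ be a prediction filter whose error on $G$ is at most $\sigma^2$. For a candidate codeword $x^n$, put $g_k=Y_k/x_k$ and define the metric
\begin{equation}\label{e:metric}
\imath(x^n)=\sum_{k=m+1}^n\left[\log\frac{|g_k|^2}{\sigma^2\,p(\log|x_k|^2\,|\,S_k)}-\frac{\big|\sum_ja_jg_{k-j}\big|^2}{\sigma^2}\right].
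\end{equation}

\begin{Lemma}\label{L:1a}
Almost surely, $\imath(X^n)/n$ converges to a constant that is at least
\begin{equation}\label{e:rate}
h(L_1|S_1)-1-\gamma-\log\sigma^2 .
\end{equation}
If, given $S^n$, the word $\tilde X^n$ has the same law as $X^n$ and is independent of $Y^n$, then $\E[e^{\imath(\tilde X^n)}\,|\,S^n,Y^n]\le1$.
\end{Lemma}
\begin{IEEEproof}
The first claim follows from the ergodic theorem and $\E\log|G_k|^2\ge-\gamma$.

For the second, the conditional density of $\tilde X_k$ is $p(\log|x|^2|S_k)/(\pi|x|^2)$. The map $x\mapsto g=Y_k/x$ preserves the measure $dx/|x|^2$ on the complex plane. Given the earlier symbols, the expectation of the $k$th factor of $e^{\imath}$ is therefore at most
\[
\int_{\mathbb C}\frac1{\pi\sigma^2}\exp\left(-\frac{|g+\sum_{j\ge1}a_jg_{k-j}|^2}{\sigma^2}\right)dg=1 .
\]
Integrating successively over $k=n,n-1,\ldots,m+1$ completes the proof.
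\end{IEEEproof}

Take a random codebook of rate $R$ and a threshold $nR'$, where $R'$ lies strictly between $R$ and (\ref{e:rate}). The true codeword exceeds the threshold with probability tending to one. By Markov's inequality, some other codeword exceeds it with probability at most $e^{n(R-R')}$. Hence every rate below (\ref{e:rate}) can be decoded.

\subsubsection*{Proof of Theorem \ref{T:low}, regular links}
Fix $s\ge0$. Draw $v$ with density $(1+s)v^s$ on $(0,1)$, and given $v$ draw $u$ uniformly on $(0,v)$. Set $|X_\rr|^2=\rho^v$ and $|X|^2=\rho^u$, with independent uniform phases. The peak constraints hold, and $\E\log v=-1/(1+s)$.

We send messages $w_1,\ldots,w_{B-1}$ in $B$ blocks of length $n$, with $w_0=w_B=1$. For each block, generate relay codewords $x_\rr^n(w')$ with iid symbols. For each $w'$, generate source codewords $x^n(w|w')$ from the conditional law given $x_\rr^n(w')$. In block $b$ the source sends $x^n(w_b|w_{b-1})$, and the relay sends the codeword of its estimate of $w_{b-1}$. Up to the first error, this system coincides with one in which the relay sends the correct codewords. It suffices to analyze the latter.

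The relay decodes $w_b$ by Lemma \ref{L:1a}, with $S=X_\rr$ and $G=H_1+Z_\rr/X$. Here
\[
h(L_1|S_1)=\log K-\frac1{1+s},\qquad \E|G_k-H_{1,k}|^2=\E\rho^{-u}.
\]
The destination decodes $w_{b-1}$ by the same lemma, with input $X_\rr$, trivial $S$, and $G=H_3+(H_2X+Z)/X_\rr$. Here
\[
h(L_1)=\log K-\log(1+s)+\frac s{1+s},\qquad \E|G_k-H_{3,k}|^2=\E[\rho^{u-v}+\rho^{-v}].
\]
Both mean square differences tend to zero by dominated convergence. By Lemma \ref{L:1b}(i), the two filters can therefore have errors arbitrarily close to $\epsilon_1^2$ and $\epsilon_3^2$ when $\rho$ is large. Letting $n\to\infty$, then $B\to\infty$, and then $\rho\to\infty$ gives
\[
\underline\chi\ge\min\left\{\chi_1-\frac1{1+s},\ \chi_3-\log(1+s)+\frac s{1+s}\right\}.
\]
For $1+s=\max\{1,e\epsilon_1^2/\epsilon_3^2\}$ the right side equals $\chi^*$. With a silent relay and $u$ uniform on $(0,1)$, the same argument on link 2 gives $\underline\chi\ge\chi_2$.

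\subsubsection*{Proof of Theorem \ref{T:low}, pre-log}
Let every transmitted symbol have $L$ uniform on $[K-1,K]$, and let only one transmitter be active at a time. On link $\ell$, the difference $G-H_\ell$ is white, is uncorrelated with $H_\ell$, and has variance between $1/\rho$ and $e/\rho$. By Lemma \ref{L:1b}(ii), the rate (\ref{e:rate}) can be made $\Pi_\ell K+o(K)$. In particular $\underline\Pi\ge\Pi_2$.

It remains to treat $\Pi_2<\min\{\Pi_1,\Pi_3\}$. The source transmits during a fraction $\tau$ of the block. The relay decodes, and in the remaining time it sends the same message with an independent codebook. The destination adds the two metrics, and both claims of Lemma \ref{L:1a} extend to this sum. Therefore
\[
\underline\Pi\ge\min\{\tau\Pi_1,\ \tau\Pi_2+(1-\tau)\Pi_3\}.
\]
The choice $\tau=\Pi_3/(\Pi_1+\Pi_3-\Pi_2)<1$ gives $\Phi(\Pi_1)$. \hfill$\blacksquare$

\subsection{Upper bound on the fading number}\label{sub:up}
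By Fano's inequality, it suffices to bound $\frac1nI(M;Y^n)$ uniformly over all codes that satisfy (\ref{e:avg}). For such a code, define
\begin{gather*}
A_k=\log(1+|X_k|^2),\qquad T_k=\log(1+|X_k|^2+|X_{\rr,k}|^2),\qquad N_k=H_{2,k}X_k+Z_k,\\
u_k=\min\left\{\frac{A_k}K,1\right\},\qquad v_k=\min\left\{\frac{\log(1+|X_{\rr,k}|^2)}K,1\right\}.
\end{gather*}
When the time index is omitted, it is uniform on $\{1,\ldots,n\}$ and independent of everything else. Thus $\E e^A\le\E e^T\le3\rho$.

\begin{Lemma}\label{L:2a}
Let the links be regular, let $\eta>0$, and put $\Delta=(\chi_3-\chi_2)^+$. Let $\psi_1$ and $\psi_3$ be Lipschitz functions on $[0,1]^2$ and $[0,1]$, such that $\int_0^1e^{-\psi_1(t,t')}dt\le1$ for every $t'$ and $\int_0^1e^{-\psi_3(t)}dt\le1$. Then
\begin{align}
\tfrac1nI(M;Y_\rr^n)&\le\log K+\chi_1+\E\psi_1(u,v)+o(1),\label{e:cut1}\\
\tfrac1nI(M;Y^n)&\le\log K+\chi_{\rm co}+\E\psi_3(\max\{u,v\})-\Delta\Pr(u>v+\eta)+o(1).\label{e:cut3}
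\end{align}
\end{Lemma}
\begin{IEEEproof}
The level $v_k$ is a function of $Y_\rr^{k-1}$, so $\frac1nh(Y_\rr^n)\le h(Y_\rr|v)$. Also $|Y_\rr|^2=e^A\Gamma$. The bound (\ref{e:app1}) of the Appendix gives
\[
\tfrac1nh(Y_\rr^n)\le\log(\pi K)-\gamma+\E A+\E\psi_1(u,v)+o(1).
\]
Conditioning also on the infinite past of $H_1$ gives
\[
h(Y_{\rr,k}|M,Y_\rr^{k-1})\ge\E\log\big(\pi e(1+\epsilon_1^2|X_k|^2)\big)\ge\log(\pi e\epsilon_1^2)+\E A_k .
\]
Subtracting proves (\ref{e:cut1}).

Next, $I(M;Y^n)\le h(Y^n)-h(Y^n|X^n,X_\rr^n)$. We have $|Y|^2=e^T\Gamma$, and $\min\{T/K,1\}$ differs from $\max\{u,v\}$ by at most $(\log2)/K$. We apply (\ref{e:app1}) to the first entropy. In the second we condition each symbol on the pasts of $H_2$ and $H_3$. The result is
\[
\tfrac1nI(M;Y^n)\le\log K-1-\gamma+\E\psi_3(\max\{u,v\})+\E\log\frac{1+|X|^2+|X_\rr|^2}{1+\epsilon_2^2|X|^2+\epsilon_3^2|X_\rr|^2}+o(1).
\]
The fraction never exceeds $1/\min\{\epsilon_2^2,\epsilon_3^2\}$. If $u>v+\eta$, then $v<1$, and hence $|X_\rr|^2\le\rho^{-\eta}(1+|X|^2)$. On this event the fraction is at most $(1+\rho^{-\eta})/\epsilon_2^2$. This proves (\ref{e:cut3}).
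\end{IEEEproof}

Taking $\psi_3=0$ gives the first bound in (\ref{e:coop}).

\subsubsection*{Proof of Theorem \ref{T:up}}
Write $\omega=\omega(s)$ and $c=-\log(\omega\epsilon_2^2)>0$. By (\ref{e:omega}), $c-\Delta/s=\log\omega$. Combining (\ref{e:cut1}), Lemma \ref{L:2b} and $I(M;Y^n)\le I(M;Y_\rr^n)+I(M;Y^n|Y_\rr^n)$, we get
\begin{equation}\label{e:cut2}
\tfrac1nI(M;Y^n)\le\log K+\chi_1+\E\psi_1(u,v)+c\Pr(u>v-\eta)+\omega+o(1).
\end{equation}

We now choose $\psi_1$ and $\psi_3$ so that the law of $(u,v)$ drops out of a weighted sum of (\ref{e:cut2}) and (\ref{e:cut3}). Let $\zeta$ be the continuous function that equals $0$ on $(-\infty,-2\eta]$, equals $c$ on $[-\eta,\eta]$, equals $\log\omega$ on $[2\eta,\infty)$, and is linear in between. Then
\begin{equation}\label{e:zeta}
c\,\mathbf 1\{d>-\eta\}-\frac\Delta s\,\mathbf 1\{d>\eta\}\le\zeta(d)\le c .
\end{equation}
For $0<t_0<1$ let $w(t)=\max\{t,t_0\}^{\omega-1}$, and set
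\begin{align*}
\psi_1(u,v)&=\log\Lambda_1-\log w(\max\{u,v\})-\zeta(u-v),&
\Lambda_1&=1+4\eta e^cw(0),\\
\psi_3(t)&=\log\Lambda_3+s\log w(t),&
\Lambda_3&=\int_0^1w(t)^{-s}dt .
\end{align*}
Both functions are Lipschitz, and $\int_0^1e^{-\psi_3}=1$. Since $w(t)\le t^{\omega-1}$, every $v\in[0,1]$ satisfies
\[
v\,w(v)+\omega\int_v^1w(t)\,dt\le v^\omega+(1-v^\omega)=1 .
\]
The region $|u-v|\le2\eta$ contributes at most $4\eta e^cw(0)$ to $\int_0^1w(\max\{u,v\})e^{\zeta(u-v)}du$. Hence $\int_0^1e^{-\psi_1(u,v)}du\le1$, and Lemma \ref{L:2a} applies.

Add $s$ times (\ref{e:cut2}) to (\ref{e:cut3}). The terms containing $w$ cancel, and by (\ref{e:zeta}) the term containing $\zeta$ absorbs the two probabilities. Therefore
\[
(1+s)\overline\chi\le s\chi_1+\chi_3+s\omega+s\log\Lambda_1+\log\Lambda_3 .
\]
Let $\eta\downarrow0$ and then $t_0\downarrow0$. Then $\Lambda_1\to1$ and $\Lambda_3\to1/(1+s(1-\omega))$. Finally, concavity of the logarithm gives
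\[
\log(1+s(1-\omega))\ge(1-\omega)\log(1+s)\ge\log(1+s)-s\omega ,
\]
and (\ref{e:up}) follows. \hfill$\blacksquare$

\subsection{Upper bound on the pre-log}\label{sub:pre}
We keep the notation $A,T,N$. Fix $\kappa\ge1$, and let $p_\ell={\rm Leb}\{\lambda:f_\ell(\lambda)<1/\kappa\}$. Note that $p_\ell\to\Pi_\ell$ as $\kappa\to\infty$.

\begin{Lemma}\label{L:3a}
For arbitrary links and fixed $\kappa$,
\begin{align}
\tfrac1nI(M;Y^n)&\le p_2\,\E A+p_3\,\E[T-A]+O(\log K),\label{e:pre1}\\
\tfrac1nI(M;Y^n)&\le\min\{1,p_1+p_2\}\,\E A+O(\log K).\label{e:pre2}
\end{align}
\end{Lemma}
\begin{IEEEproof}
By (\ref{e:app2}) of the Appendix, $\frac1nh(Y^n)\le\E T+O(\log K)$. By (\ref{e:det2}) of Lemma \ref{L:3b},
\[
\tfrac1nh(Y^n|X^n,X_\rr^n)\ge(1-p_2)\E A+(1-p_3)\E[T-A]-O(1).
\]
Subtracting proves (\ref{e:pre1}).

The sequence $Y^n$ is a function of $(Y_\rr^n,N^n,H_3)$, and $H_3$ is independent of $(M,Y_\rr^n,N^n)$. Hence $I(M;Y^n)\le I(X^n;Y_\rr^n,N^n)$. We bound the right side in two ways.

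First, $Y_\rr^n$ and $N^n$ are independent given $X^n$. The right side is thus at most $I(X^n;Y_\rr^n)+I(X^n;N^n)$. By (\ref{e:app2}) and (\ref{e:det1}), this sum is at most $n(p_1+p_2)\E A+n\,O(\log K)$.

Second, reveal $H_1$ and $H_2$ to the receiver. A sufficient statistic is then
\[
Y'_k=(|H_{1,k}|^2+|H_{2,k}|^2)^{1/2}X_k+Z'_k ,
\]
where $Z'_k$ is iid $\CN(0,1)$. We have $\E[|Y'_k|^2\,|\,X_k]\le2e^{A_k}$. By (\ref{e:app2}), the mutual information is at most $h(Y'^n)-n\log(\pi e)\le n\,\E A+n\,O(\log K)$. The two bounds together give (\ref{e:pre2}).
\end{IEEEproof}

\subsubsection*{Proof of Theorem \ref{T:pre}}
By Jensen's inequality, $\E T\le K+\log3$. Letting $\kappa\to\infty$ in (\ref{e:pre1}) gives the second bound in (\ref{e:coop}).

If $\Pi_3>\Pi_2$, take $\kappa$ so large that $p_3>p_2$, and put $x=\min\{1,p_1+p_2\}$. Add $x$ times (\ref{e:pre1}) to $p_3-p_2$ times (\ref{e:pre2}). The terms containing $\E A$ cancel, which leaves $(x+p_3-p_2)\overline\Pi\le xp_3$. Letting $\kappa\to\infty$ completes the proof. \hfill$\blacksquare$

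\section{Channel prediction}\label{sec:pred}
\setcounter{Lemma}{0}
\renewcommand{\theLemma}{\arabic{Lemma}.b}

\begin{Lemma}\label{L:1b}
Let $G=H_\ell+W$.

(i) For every $\sigma>\epsilon_\ell$ there are a prediction filter $a$ and a number $\delta_0>0$ such that the error of $a$ on $G$ is at most $\sigma^2$ whenever $\sup_k\E|W_k|^2\le\delta_0$.

(ii) If $W$ is white with variance $\delta$ and is uncorrelated with $H_\ell$, then the infimum of the errors of all prediction filters on $G$ is $\delta^{\Pi_\ell+o(1)}$ as $\delta\downarrow0$.
\end{Lemma}
\begin{IEEEproof}
By (\ref{e:szego}), some filter $a$ has error $\sigma_0^2<\sigma^2$ on $H_\ell$. By Minkowski's inequality, its error on $G$ is at most $(\sigma_0+\sqrt{\delta_0}\sum_j|a_j|)^2$. This proves (i).

In (ii), the Szeg\H{o}--Kolmogorov formula gives the infimum as $\exp\int\log(f_\ell+\delta)$. The ratio $\log(f_\ell+\delta)/\log\delta$ tends to $\mathbf 1\{f_\ell=0\}$. For $\delta\le1/e$ its absolute value is at most $1+\log(1+f_\ell)$, so dominated convergence applies.
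\end{IEEEproof}

The next lemma bounds what the destination learns beyond what the relay has seen.

\begin{Lemma}\label{L:2b}
Let the links be regular, let $\eta>0$, and let $0<\omega<1$. In the notation of Section \ref{sub:up},
\begin{equation}
\tfrac1nI(M;Y^n|Y_\rr^n)\le\Pr(u>v-\eta)\log\frac1{\omega\epsilon_2^2}+\omega+o(1).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Let $\delta=\rho^{-\eta/2}$ and $D_k=\mathbf 1\{|Y_{\rr,k}|^2\ge\delta|X_{\rr,k}|^2\}$. The sequence $D^n$ is a function of $Y_\rr^n$, and $D_k=0$ implies $X_{\rr,k}\ne0$. Put $\tilde N_k=D_kN_k$. Put $W_k=N_k/X_{\rr,k}$ if $1\le k\le n$ and $D_k=0$, and $W_k=0$ otherwise. With $G=H_3+W$ we have $Y_k=G_kX_{\rr,k}+\tilde N_k$. Consequently
\begin{equation}\label{e:split}
I(M;Y^n|Y_\rr^n)\le I(M;\tilde N^n|Y_\rr^n)+I(M;G^n|Y_\rr^n,\tilde N^n).
\end{equation}

\textit{The second term.}
Condition on $M$, on $Y_\rr^{k-1}$ and on the past of $H_1$. This fixes $X_k$ and $X_{\rr,k}$, and it makes $Y_{\rr,k}$ complex Gaussian with variance $1+\epsilon_1^2|X_k|^2\ge\epsilon_1^2e^{A_k}$. Bounding its density by its maximum shows that the conditional probability of $D_k=0$ is at most $\delta|X_{\rr,k}|^2/(\epsilon_1^2e^{A_k})$. Since $\E[|N_k|^2\,|\,M,Y_\rr^n]=e^{A_k}$, it follows that
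\[
\E|W_k|^2\le\delta/\epsilon_1^2\qquad\text{for every }k.
\]

Fix $\sigma>\epsilon_3$, and take the filter $(a_0,\ldots,a_m)$ of Lemma \ref{L:1b}(i). For large $\rho$ we get $h(G_k|G_{k-m},\ldots,G_{k-1})\le\log(\pi e\sigma^2)$. Let $F=(H_{3,1-m},\ldots,H_{3,0})$, which equals $(G_{1-m},\ldots,G_0)$. The process $H_3$ is independent of $(M,Y_\rr^n,N^n)$, and $W$ is a function of the latter. Hence
\begin{align*}
I(M;G^n|Y_\rr^n,\tilde N^n)&\le I(M;G^n|Y_\rr^n,\tilde N^n,F)\\
&\le h(G^n|F)-h(H_3^n|F)\le n\log\frac{\sigma^2}{\epsilon_3^2}.
\end{align*}
As $\sigma>\epsilon_3$ is arbitrary, the second term of (\ref{e:split}) is $n\,o(1)$.

\textit{The first term.}
Given $Y_\rr^n$, the set $\mathcal D=\{k:D_k=1\}$ is known. The first term of (\ref{e:split}) therefore equals $h(N_{\mathcal D}|Y_\rr^n)-h(N_{\mathcal D}|M,Y_\rr^n)$. Conditioning each symbol on the past of $H_2$ gives
\[
h(N_{\mathcal D}|M,Y_\rr^n)\ge\sum_k\E\big[D_k\big(\log(\pi e\epsilon_2^2)+A_k\big)\big].
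\]
We bound $h(N_{\mathcal D}|Y_\rr^n)$ by the cross entropy with the product over $k\in\mathcal D$ of the probability densities
\[
z\mapsto\frac{|Y_{\rr,k}|^2}{\pi(|Y_{\rr,k}|^2+|z|^2)^2}.
\]
Write $|Y_\rr|^2=e^A\Gamma_1$ and $|N|^2=e^A\Gamma_2$, where $\Gamma_1$ and $\Gamma_2$ are independent. The two bounds yield
\[
\tfrac1nI(M;\tilde N^n|Y_\rr^n)\le\E\big[D(\xi-\log\epsilon_2^2)\big],\qquad
\xi=\log\frac{(\Gamma_1+\Gamma_2)^2}{e\,\Gamma_1}.
\]

The variables $D$ and $\xi$ may be dependent, so we use the pointwise inequality $D\xi\le D\log(1/\omega)+(\xi+\log\omega)^+$. The ratio $\Gamma_1/(\Gamma_1+\Gamma_2)$ is uniform on $(0,1)$ and is independent of $\Gamma_1+\Gamma_2$, whose mean is $2$. Hence $\Pr(\xi>t)\le2e^{-1-t}\le e^{-t}$, and so $\E(\xi+\log\omega)^+\le\omega$. We obtain
\[
\tfrac1nI(M;\tilde N^n|Y_\rr^n)\le\Pr(D=1)\log\frac1{\omega\epsilon_2^2}+\omega .
\]

\textit{The probability of $D=1$.}
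Let $\rho^\eta\ge2$, and suppose that $u\le v-\eta$. Then $u<1$, so $1+|X_\rr|^2\ge\rho^\eta e^A$, which implies $|X_\rr|^2\ge\frac12\rho^\eta e^A$. In this case $D=1$ forces $\Gamma_1\ge\frac12\rho^{\eta/2}$. Therefore
\[
\Pr(D=1)\le\Pr(u>v-\eta)+\exp\left(-\tfrac12\rho^{\eta/2}\right),
\]
which completes the proof.
\end{IEEEproof}

\begin{Lemma}\label{L:3b}
Let $\Sigma_\ell$ be the covariance matrix of $H_\ell^n$, and let $\kappa$ and $p_\ell$ be as in Section \ref{sub:pre}. For every matrix $\mathsf D={\rm diag}(d_1,\ldots,d_n)$,
\begin{equation}\label{e:det1}
\log\det(\mathsf I+\mathsf D\Sigma_\ell\mathsf D^\dagger)\ge(1-p_\ell)\sum_k\log(1+|d_k|^2)-n\log\kappa .
\end{equation}
Moreover, the covariance matrix $\mathsf C_Y$ of $Y^n$ given both inputs satisfies
\begin{equation}\label{e:det2}
\log\det\mathsf C_Y\ge(1-p_2)\sum_kA_k+(1-p_3)\sum_k(T_k-A_k)-n\log(2\kappa^2).
\end{equation}
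\end{Lemma}
\begin{IEEEproof}
Let $\mathsf Q$ be the Toeplitz matrix whose symbol is the indicator of $\{f_\ell\ge1/\kappa\}$. Then $0\preceq\mathsf Q\preceq\mathsf I$, the diagonal entries of $\mathsf Q$ equal $1-p_\ell$, and $\Sigma_\ell\succeq\mathsf Q/\kappa$. Let $e_1,\ldots,e_n$ be an orthonormal eigenbasis of $\mathsf Q^{1/2}\mathsf D^\dagger\mathsf D\mathsf Q^{1/2}$, and put $q_{ik}=|(\mathsf Q^{1/2}e_i)_k|^2$. These weights satisfy $\sum_kq_{ik}\le1$ and $\sum_iq_{ik}=1-p_\ell$. By Jensen's inequality,
\begin{align*}
\log\det(\mathsf I+\mathsf D\Sigma_\ell\mathsf D^\dagger)
&\ge\sum_i\log\Big(1+\sum_kq_{ik}\frac{|d_k|^2}\kappa\Big)\\
&\ge(1-p_\ell)\sum_k\log\Big(1+\frac{|d_k|^2}\kappa\Big).
\end{align*}
This implies (\ref{e:det1}).

Let $\mathsf C_N$ be the covariance matrix of $N^n$ given the inputs. Its diagonal entries are $e^{A_k}$. Let $\mathsf R$ be $\mathsf C_N$ rescaled to unit diagonal, and let $\mathsf S=\mathsf D\Sigma_3\mathsf D^\dagger$ with $d_k=e^{-A_k/2}X_{\rr,k}$. Then
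\[
\frac{\det\mathsf C_Y}{\det\mathsf C_N}=\frac{\det(\mathsf R+\mathsf S)}{\det\mathsf R}
\ge\frac{\det(\mathsf I+\mathsf R+\mathsf S)}{\det(\mathsf I+\mathsf R)}
\ge2^{-n}\det(\mathsf I+\mathsf S).
\]
The first inequality uses $\mathsf R^{-1}\succeq(\mathsf I+\mathsf R)^{-1}$, and the second uses Hadamard's inequality. Since $\log(1+|d_k|^2)=T_k-A_k$, applying (\ref{e:det1}) to $\mathsf C_N$ and to $\mathsf I+\mathsf S$ proves (\ref{e:det2}).
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
We determined when a noncoherent Rayleigh fading relay channel reaches the cooperative fading number and when it reaches the cooperative pre-log. If the relay--destination link is better than the direct link, then:
\begin{itemize}
\item The cooperative fading number is achieved exactly when $\epsilon_1^2\le\epsilon_3^2/e$.
\item For $\epsilon_1\le\epsilon_3$, the worst-case loss in the fading number is $1/e$ nat.
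\item The cooperative pre-log is never achieved. If the direct link has zero pre-log, the pre-log is $\Pi_1\Pi_3/(\Pi_1+\Pi_3)$.
\end{itemize}

The remaining gaps in both regimes come from the same source. When the destination hears the source directly, the relay has a second observation of the same symbols. The upper bounds count its full value, while the lower bounds use only what the relay decodes. How much of this value can be delivered remains open.

\appendix[Two entropy bounds]
Let $\psi$ be Lipschitz on $[0,1]^2$, with $\int_0^1e^{-\psi(t,t')}dt\le1$ for every $t'$. Let $|Y|^2=e^T\Gamma$, where $T\ge0$ and $\E e^T\le3\rho$, and let $v$ be any random variable with values in $[0,1]$. No independence is assumed. We claim that
\begin{equation}\label{e:app1}
h(Y|v)\le\log(\pi K)-\gamma+\E T+\E\psi(\min\{T/K,1\},v)+O(K^{-1/2}).
\end{equation}

For real $t$, let $t^\circ$ be the nearest point of $[0,1]$, and put $\tilde\psi(t,t')=\psi(t^\circ,t')+\sqrt K\,|t-t^\circ|$. Then
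\[
\int_{\mathbb R}e^{-\tilde\psi(t,t')}dt\le\Lambda=1+2e^{\|\psi\|_\infty}K^{-1/2}.
\]
The function
\[
q(y|v)=\frac{\exp\big(-\tilde\psi(K^{-1}\log|y|^2,v)\big)}{\Lambda\pi K|y|^2}
\]
thus integrates to at most one, and $h(Y|v)\le-\E\log q(Y|v)$.

We have $\E\log|Y|^2=\E T-\gamma$. The Lipschitz constant of $\tilde\psi$ is $O(\sqrt K)$, so replacing $\log|Y|^2$ by $T$ in its argument costs $O(K^{-1/2})\,\E|\log\Gamma|$. Finally,
\[
\sqrt K\,\E(T/K-1)^+\le K^{-1/2}\,\E e^{T-K}\le3K^{-1/2}.
\]
This proves (\ref{e:app1}).

For the second bound, suppose only that $\E[|Y|^2\,|\,T]\le2e^T$, with $T$ as above. The cross entropy with the probability density $(\pi K)^{-1}(1+|y|^2)^{-1-1/K}$ gives
\begin{equation}\label{e:app2}
h(Y)\le\log(\pi K)+\Big(1+\frac1K\Big)\E\log(1+|Y|^2)\le\E T+O(\log K).
\end{equation}
The last step uses $\E\log(1+|Y|^2)\le\E T+\log3$ and $\E T\le K+\log3$, both of which follow from Jensen's inequality.

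\end{document}
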